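\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{letterthm}{Theorem}
\renewcommand{\theletterthm}{\Alph{letterthm}}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
{\theoremstyle{definition}\newtheorem{remark}[lemma]{Remark}}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\om}{\omega}
\newcommand{\ot}{\otimes}
\newcommand{\ovt}{\mathbin{\overline{\otimes}}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Inn}{\operatorname{Inn}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\actson}{\curvearrowright}

\begin{document}

\begin{center}
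{\LARGE\bf A short proof of strict outerness and spectral gap\\[0.5ex] for crossed products of full factors}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}\noindent
Marrakchi and Vaes showed that outer actions of locally compact groups on full factors are strictly outer, and determined when the factor has $w$-spectral gap in the crossed product. We give a short proof of both results. It treats all types at once, uses no modular operators, and replaces the uniform spectral gap theorems behind the original proof by a positivity argument in the standard form. The only nonclassical ingredient, which the original proof needs as well, is that a full factor and its commutant generate a C$^*$-algebra containing the compact operators. We also obtain the spectral gap in a stronger form: the compact operators lie in the C$^*$-algebra generated by the factor and the commutant of the crossed product.
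\end{abstract}

\section{Introduction and main results}

Let $G \actson^\al M$ be a strongly continuous action of a locally compact second countable (lcsc) group on a factor with separable predual. One would like to read off from $\al$ which elements of the crossed product $M \rtimes G$ commute with $M$, either exactly or asymptotically. For discrete $G$, a comparison of Fourier coefficients shows that $M' \cap (M \rtimes G) = \C 1$ precisely when $\al$ is \emph{outer}, that is, when $\al_g$ is inner only for $g=e$. For general $G$ there are no Fourier coefficients. Triviality of the relative commutant, called \emph{strict outerness} in \cite{Vae02}, is then a stronger condition than outerness.

Much more can be said when $M$ is \emph{full}, meaning that $\Inn M$ is closed in $\Aut M$. The quotient $\Out M$ is then a Polish group, and we write $\pi : \Aut M \to \Out M$ for the quotient map. Jones \cite{Jon81} discovered that, for discrete groups acting on II$_1$ factors, the asymptotic question is governed by the position of $G$ in $\Out M$. His work was extended to factors of any type in \cite{Mar16,HMV16}, and compact groups were treated in \cite{BMO19}. Marrakchi and Vaes \cite{MV22} settled the general case.

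We use their terminology, which extends that of \cite{Pop09}. An inclusion $M \subset N$ has \emph{$w$-spectral gap} if, whenever a bounded sequence $a_n \in N$ satisfies $[a_n,b] \to 0$ $*$-strongly for all $b \in M$, we have $a_n - d_n \to 0$ $*$-strongly for some bounded sequence $d_n \in M' \cap N$. It has \emph{stable $w$-spectral gap} if the same holds for $1 \ot M \subset B(\ell^2(\N)) \ovt N$. The purpose of this note is to give a simpler proof of the following theorem.

\begin{letterthm}[{Marrakchi--Vaes, \cite[Theorem A]{MV22}}]\label{thm.main}
Consider a full factor $M$ with separable predual, a lcsc group $G$ and a strongly continuous action $G \actson^\al M$.
\begin{enumerate}
\item Outerness of $\al$ implies strict outerness.
\item The conditions below are equivalent, and they imply that $M \rtimes G$ is a full factor.
\begin{enumerate}[label={\rm(\alph*)}]
\item $\pi \circ \al : G \to \Out M$ is injective and has closed image.
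\item $M \subset M \rtimes G$ has trivial relative commutant and $w$-spectral gap.
\item $M \subset M \rtimes G$ has trivial relative commutant and stable $w$-spectral gap.
\end{enumerate}
\end{enumerate}
\end{letterthm}

Our route from (a) to (c) passes through a fourth condition, which we have not found in the literature.

\begin{letterthm}\label{thm.compact}
In the setting of Theorem \ref{thm.main}, represent $M \rtimes G$ on $L^2(G,L^2(M))$ in the usual way. Conditions {\rm(a)}, {\rm(b)} and {\rm(c)} are also equivalent to the following.
\begin{enumerate}
\item[{\rm(d)}] The C$^*$-algebra generated by $M$ and $(M \rtimes G)'$ contains all compact operators.
\end{enumerate}
\end{letterthm}

Apart from classical facts, we rely on one published result. It concerns the factor $M$ alone and involves no automorphisms. For II$_1$ factors it is due to Connes \cite[Theorem 2.1]{Con75}.

\begin{letterthm}[{Marrakchi, \cite[Theorem A]{Mar18b}}]\label{thm.input}
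If $M$ is a full factor, the C$^*$-algebra generated by $M$ and $M'$ on $L^2(M)$ contains all compact operators.
\end{letterthm}

The proof in \cite{MV22} uses Theorem \ref{thm.input} in its last step. Its main difficulty lies earlier, in \cite[Lemma 1]{MV22}, which separates the trivial bimodule uniformly from the bimodules of automorphisms that stay away from the identity in $\Out M$. That lemma is proved type by type. It rests on three spectral gap theorems from \cite{Jon81,HMV16} and, in type III, on relative modular operators and the approximate eigenstates of \cite{Mar18b}. A further argument in five steps leads from there to (c). Morando \cite{Mor24} later extended statement~1 beyond full factors, using a smoothing technique to make spectral gap locally uniform on $G$. Statement~2 requires uniformity at infinity as well.

We use none of these tools. Instead, we take the absolute value of a vector that almost intertwines an automorphism with the identity. Positivity of one sesquilinear form forces these absolute values to converge in norm (Lemma \ref{lem.key}). The Hahn--Banach theorem converts this into an operator inequality (Proposition \ref{prop.peak}), and both strict outerness and (d) follow from that inequality in a few lines.

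Several of the ideas have earlier sources. Taking absolute values of almost intertwining vectors goes back, in the tracial case, to \cite{Con75}. Lemma \ref{lem.wor} is a version of Woronowicz's maximality theorem for self-polar forms \cite{Wor74}, and we include the proof. The rank one projection provided by Theorem \ref{thm.input} was used to detect the trivial bimodule in \cite{BMO19}. Obtaining central projections from ideals is the idea of Effros's ideal center \cite{Eff63}. From \cite{MV22} we keep the reduction of statement~1 to compact subsets of $G$, the slicing argument in Step~3 below, and the elementary implication (b)~$\Rightarrow$~(a).

\section{Proof of Theorems \ref{thm.main} and \ref{thm.compact}}

Throughout, $M$ is a full factor with separable predual, in standard form $(M,H,J,P)$; see \cite{Haa75} or \cite[Section IX.1]{Tak03}. Thus $JMJ=M'$, and $P \subset H$ is a self-dual cone that is fixed pointwise by $J$ and preserved by $aJaJ$ for every $a \in M$. Each $\theta \in \Aut M$ is implemented by a unique unitary $U_\theta$ that commutes with $J$ and satisfies $U_\theta P = P$. We have $\theta_i \to \id$ in $\Aut M$ if and only if $U_{\theta_i} \to 1$ strongly.

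Fix a cyclic and separating unit vector $\xi \in P$, and let $p$ be the projection onto $\C\xi$. For $\zeta \in H$ and $a,b \in M$, put
$$s_\zeta(a,b) = \langle a JbJ \zeta,\zeta \rangle \quad\text{and}\quad s_\zeta[a] = s_\zeta(a,a) \; .$$
If $\eta \in P$, then $s_\eta[a] \geq 0$, so the sesquilinear form $s_\eta$ is hermitian and obeys the Cauchy--Schwarz inequality. By Theorem \ref{thm.input}, $p$ lies in the norm closed span of the operators $aJbJ$. So for every net of unit vectors $\zeta_i \in H$,
\begin{equation}\label{eq.full}
s_{\zeta_i} \to s_\xi \;\;\text{pointwise} \quad\Longrightarrow\quad |\langle \zeta_i,\xi\rangle| \to 1 \; .
\end{equation}
This is our only use of Theorem \ref{thm.input}.

We also need the routine fact that $\cU(M)P$ is dense in $H$. To see it, take the polar decomposition $\zeta = v\eta$ of a vector, where $\eta \in P$ and $v \in M$ is a partial isometry with $v^*v\eta = \eta$. If $v^*v$ is finite, $v$ extends to a unitary. Otherwise, choose projections $q_k \uparrow v^*v$ with $v^*v-q_k$ infinite. Then $1-q_k$ and $1-vq_kv^*$ are infinite, hence equivalent. So $vq_k$ extends to a unitary $v_k \in M$, and $v_k\eta \to \zeta$. Applying $J$, we find that the vectors $JvJ\eta$ with $v \in \cU(M)$ and $\eta \in P$ are dense as well.

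\begin{lemma}\label{lem.wor}
Let $\eta_i \in P$ be a net of unit vectors with $\langle x\eta_i,\eta_i\rangle \to \langle x\xi,\xi\rangle$ for all $x \in M$. Then $\limsup_i s_{\eta_i}[a] \leq s_\xi[a]$ for all $a \in M$.
\end{lemma}

\begin{proof}
Let $\Omega$ be a weak$^*$ cluster point of the vector states of the $\eta_i$ on $B(H)$, and put $t(a,b) = \Omega(aJbJ)$. It suffices to prove that $t(a,a) \leq s_\xi[a]$. The form $t$ is positive and hermitian. Since $J$ fixes $\eta_i$ and $\xi$, the state $\Omega$ agrees with the vector state of $\xi$ on $M'$.

For $a \in M_+$, the functional $y \mapsto \Omega(ay)$ on $M'$ is positive and dominated by $\|a\|\,\Omega|_{M'}$. It therefore equals $y \mapsto \langle \Phi(a)y\xi,\xi\rangle$ for a unique $\Phi(a) \in M_+$. This defines a unital positive, hence contractive, linear map $\Phi : M \to M$. As $t$ and $s_\xi$ are hermitian,
$$s_\xi(\Phi(a),b) = t(a,b) = s_\xi(a,\Phi(b)) \; .$$
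If $s_\xi[a]=0$, then $t(a,a)=0$ by Cauchy--Schwarz. So assume that $s_\xi[a]=1$. Cauchy--Schwarz now gives
$$|s_\xi(\Phi^n(a),a)|^2 \leq s_\xi[\Phi^n(a)] = s_\xi(\Phi^{2n}(a),a) \quad\text{for all } n \geq 1 \; .$$
By induction, $t(a,a)^{2^k} \leq s_\xi(\Phi^{2^k}(a),a) \leq \|a\|^2$ for every $k$. Hence $t(a,a) \leq 1$.
\end{proof}

The next lemma is the heart of the proof.

\begin{lemma}\label{lem.key}
Let $\theta_i \in \Aut M$ and unit vectors $\zeta_i \in H$ form a net such that
$$s_{\zeta_i}(a,\theta_i(b)) \to s_\xi(a,b) \quad\text{for all } a,b \in M \; .$$
Then $\pi(\theta_i) \to 1$ in $\Out M$. If moreover $\theta_i \to \id$ in $\Aut M$, then $|\langle \zeta_i,\xi\rangle| \to 1$.
\end{lemma}

\begin{proof}
We may replace the index set $I$ by $I \times \N$ and move the vector with index $(i,n)$ by less than $1/n$, since this affects neither the hypotheses nor the conclusions. We can thus assume that $\zeta_i = Jv_iJ\eta_i$ with $v_i \in \cU(M)$ and $\eta_i \in P$. Put
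$$\be_i = \Ad v_i^* \circ \theta_i \quad\text{and}\quad \eta_i' = U_{\be_i}^*\eta_i \in P \; .$$
Then $s_{\eta_i'}(a,b) = s_{\eta_i}(\be_i(a),\be_i(b))$, and the hypothesis becomes
\begin{equation}\label{eq.hyp}
s_{\eta_i}(a,\be_i(b)) \to s_\xi(a,b) \quad\text{for all } a,b \in M \; .
\end{equation}
Taking $b=1$ in \eqref{eq.hyp} shows that Lemma \ref{lem.wor} applies to $(\eta_i)$. Taking $a=1$ and conjugating shows that it applies to $(\eta_i')$. For every $a \in M$, we have
\begin{equation}\label{eq.square}
0 \leq s_{\eta_i}[a-\be_i(a)] = s_{\eta_i}[a] + s_{\eta_i'}[a] - 2\operatorname{Re} s_{\eta_i}(a,\be_i(a)) \; .
\end{equation}
By Lemma \ref{lem.wor}, each of the first two terms on the right has limit superior at most $s_\xi[a]$. By \eqref{eq.hyp}, the last term tends to $-2s_\xi[a]$. So both $s_{\eta_i}[a]$ and $s_{\eta_i'}[a]$ converge to $s_\xi[a]$. By polarization, $s_{\eta_i} \to s_\xi$ and $s_{\eta_i'} \to s_\xi$ pointwise. Since vectors in $P$ have nonnegative inner products, \eqref{eq.full} yields
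$$\|\eta_i - \xi\| \to 0 \quad\text{and}\quad \|\eta_i' - \xi\| \to 0 \; .$$
The left side of \eqref{eq.hyp} equals $\langle U_{\be_i} JbJ\eta_i' , a^*\eta_i\rangle$. Therefore
$$\langle U_{\be_i} JbJ\xi,a^*\xi\rangle \to \langle JbJ\xi,a^*\xi\rangle \quad\text{for all } a,b \in M \; .$$
As $M'\xi$ and $M\xi$ are dense, the unitaries $U_{\be_i}$ tend to $1$ weakly, hence strongly. So $\be_i \to \id$, and $\pi(\theta_i) = \pi(\be_i) \to 1$.

If also $\theta_i \to \id$, then $\Ad v_i^* = \be_i \circ \theta_i^{-1} \to \id$. Since $\eta_i \to \xi$ in norm, we get
$$s_{\zeta_i}(a,b) = s_{\eta_i}(a,v_i^*bv_i) \to s_\xi(a,b) \quad\text{for all } a,b \in M \; ,$$
and \eqref{eq.full} gives $|\langle \zeta_i,\xi\rangle| \to 1$.
\end{proof}

We now bring in the action $G \actson^\al M$. Let $A$ be the uniformly closed linear span of the functions
$$T_{a,b} : G \to B(H) : T_{a,b}(g) = a\,J\al_g(b)J \qquad (a,b \in M) \; .$$
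This is a unital C$^*$-algebra of bounded, strongly continuous functions, and it is invariant under right translations. Because $M$ is a factor, every evaluation $T \mapsto T(g)$ is an irreducible representation of $A$.

\begin{proposition}\label{prop.peak}
Let $F \subset G$ be a subset such that $1$ is not in the closure of $\pi(\al(F))$. There exists a self-adjoint $T \in A$ with
$$\langle T(e)\xi,\xi\rangle > 0 \quad\text{and}\quad T(g) \leq 0 \;\;\text{for all } g \in F \; .$$
If $\pi \circ \al$ is a homeomorphism onto its image, we can arrange in addition that
$$(1-p)\,T(g)\,(1-p) \leq 0 \quad\text{for all } g \in G \; .$$
\end{proposition}

\begin{proof}
For $g \in G$ and a unit vector $\zeta \in H$, consider the pure state $\om_{g,\zeta}(T) = \langle T(g)\zeta,\zeta\rangle$ on $A$. Note that $\om_{g,\zeta}(T_{a,b}) = s_\zeta(a,\al_g(b))$. Let $Z$ be the set of all $\om_{g,\zeta}$ with $g \in F$. Under the additional hypothesis, we also put in $Z$ all $\om_{g,\zeta}$ with $g \in G$ and $\zeta \perp \xi$.

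Suppose that $\om_{g_i,\zeta_i} \to \om_{e,\xi}$ weakly$^*$. By Lemma \ref{lem.key}, $\pi(\al_{g_i}) \to 1$, so eventually $g_i \notin F$. Under the additional hypothesis it follows that $g_i \to e$, and the same lemma gives $|\langle \zeta_i,\xi\rangle| \to 1$. In both cases, we conclude that $\om_{e,\xi}$ is not in the weak$^*$ closure of $Z$.

Since $\om_{e,\xi}$ is pure, Milman's converse to the Krein--Milman theorem shows that it is not in the weak$^*$ closed convex hull of $Z$ either. By Hahn--Banach, there are a self-adjoint $T \in A$ and a real number $c$ with $\om_{e,\xi}(T) > c \geq \om(T)$ for all $\om \in Z$. Then $T-c1$ is the required element.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm.main} and \ref{thm.compact}]
Put $\cH = L^2(G,H) = H \ot L^2(G)$ and $U_g = U_{\al_g}$. Write $\lambda$ and $\rho$ for the left and right regular representations of $G$. We realize $N = M \rtimes G$ as the von Neumann algebra generated by $M = M \ot 1$ and the unitaries $u_g = U_g \ot \lambda_g$. This is the usual representation, conjugated by the decomposable unitary $g \mapsto U_g$.

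The algebra $A$ acts on $\cH$ by pointwise multiplication. The operators $T_{1,b}$ and $1 \ot \rho_h$ commute with the generators of $N$, so they belong to $N'$. Hence the C$^*$-algebra
$$B = C^*(M,N')$$
contains $A$ and $1 \ot \rho(G)$. Its commutant is $B' = M' \cap N$.

{\bf Step 1. If $\al$ is outer, then $M' \cap N = \C 1$.}

Fix a compact set $K \subset G$ and consider the ideal $I_K = \{S \in A \mid S|_K = 0\}$. We claim that the common kernel of the operators in $I_K$ is $L^2(K,H)$.

Take $g \in G \setminus K$. The image of $Kg^{-1}$ in $\Out M$ is compact and, by outerness, does not contain $1$. Apply Proposition \ref{prop.peak} to $F = Kg^{-1}$, and let $T_+$ be the positive part of the resulting element. The function $h \mapsto T_+(hg^{-1})$ belongs to $I_K$ and is nonzero at $g$. Since evaluation at $g$ is irreducible and $I_K$ is an ideal, the operators $S(g)$, $S \in I_K$, have no nonzero common null vector.

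In other words, the open sets $\{(g,\zeta) \mid S(g)\zeta \neq 0\}$, $S \in I_K$, cover the second countable space $(G \setminus K) \times (H \setminus \{0\})$. Countably many of them, given by $S_1,S_2,\ldots$, already cover it. A vector of $\cH$ that is annihilated by every $S_n$ thus vanishes almost everywhere outside $K$. Conversely, $I_K$ annihilates $L^2(K,H)$, and the claim follows.

Now let $x \in M' \cap N = B'$. Both $x$ and $x^*$ preserve the common kernel of $I_K$, so $x$ commutes with $1 \ot 1_K$. As $K$ is arbitrary, $x$ commutes with $1 \ot L^\infty(G)$. It also commutes with $1 \ot \rho(G)$. Since $L^\infty(G)$ and $\rho(G)$ generate $B(L^2(G))$, we get $x = d \ot 1$ with $d \in B(H)$. For every $T \in A$, the operator $d$ commutes with $T(g)$ for almost all $g$, hence for $g=e$ by continuity. So $d$ is a scalar.

{\bf Step 2. (a) $\Rightarrow$ (d).}

By the open mapping theorem for Polish groups, $\pi \circ \al$ is a homeomorphism onto its image. Choose a compact neighborhood $V$ of $e$ and apply both parts of Proposition \ref{prop.peak} to $F = G \setminus V$. With $Q = p \ot 1_V$, we obtain a self-adjoint $T \in A$ such that
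\begin{equation}\label{eq.Q}
\langle T(e)\xi,\xi\rangle > 0 \quad\text{and}\quad (1-Q)\,T\,(1-Q) \leq 0 \; .
\end{equation}
By continuity, $\langle T\Xi,\Xi\rangle > 0$ for $\Xi = \xi \ot 1_W$, where $W$ is a small compact neighborhood of $e$. Using an approximate identity, choose $f \in C_c(G)$ such that
$$R = 1 \ot \rho(f) \in N' \quad\text{satisfies}\quad \langle TR\,\Xi,R\,\Xi\rangle > 0 \; .$$
The self-adjoint operator $S = R^*TR \in B$ then has a nonzero positive part $S_+ \in B$.

The operator $1_V\rho(f)$ on $L^2(G)$ has a bounded, compactly supported kernel, so $QR = p \ot 1_V\rho(f)$ is compact. Modulo compact operators, $S$ thus equals $R^*(1-Q)T(1-Q)R$, which is $\leq 0$ by \eqref{eq.Q}. It follows that $S_+$ is compact. By Step~1, $B$ is irreducible, and an irreducible C$^*$-algebra that contains one nonzero compact operator contains all of them.

{\bf Step 3. (d) $\Rightarrow$ (c) $\Rightarrow$ (b).}

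If (d) holds, then $M' \cap N = B' = \C 1$. Let $a_n \in B(\ell^2(\N)) \ovt N$ be a bounded sequence with $[a_n,1 \ot b] \to 0$ $*$-strongly for all $b \in M$. The operators $X \in B(\cH)$ for which $[a_n,1 \ot X] \to 0$ strongly form a norm closed algebra. It contains $M$ and $N'$, hence $B$, hence all rank one operators.

Fix a unit vector $\Xi_0 \in \cH$ with vector state $\om_0$, and put $d_n = (\id \ot \om_0)(a_n) \in B(\ell^2(\N))$. Given $\mu \in \ell^2(\N)$ and $\Xi \in \cH$, take $X = \langle \,\cdot\,,\Xi_0\rangle\,\Xi$. Then
$$(a_n - d_n \ot 1)(\mu \ot \Xi) = [a_n,1 \ot X](\mu \ot \Xi_0) \to 0 \; .$$
The same argument applies to $a_n^*$. So $a_n - d_n \ot 1 \to 0$ $*$-strongly, which proves (c). Applying (c) to sequences of the form $1 \ot a_n$ and compressing to a corner gives (b).

{\bf Step 4. (b) $\Rightarrow$ (a).}

Let $g_n \in G$ satisfy $\pi(\al_{g_n}) \to 1$. We show that $g_n \to e$. Choose $v_n \in \cU(M)$ with $\be_n = \Ad v_n \circ \al_{g_n} \to \id$, and put $w_n = v_nu_{g_n} \in \cU(N)$. For $b \in M$, both
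$$[w_n,b] = w_n\,(b-\be_n^{-1}(b)) \quad\text{and}\quad [w_n,b]^* = w_n^*\,(\be_n(b^*)-b^*)$$
tend to $0$ strongly. By (b), there are scalars $t_n$ with $w_n - t_n1 \to 0$ strongly, and necessarily $|t_n| \to 1$. If $W$ is any compact neighborhood of $e$, it follows that $w_n(\xi \ot 1_W)$ is eventually not orthogonal to $\xi \ot 1_W$. The first vector is supported in $g_nW$, so eventually $g_n \in WW^{-1}$. Hence $g_n \to e$.

This shows that $\pi \circ \al$ is injective and is a homeomorphism onto its image. The image is then a locally compact subgroup of the Hausdorff group $\Out M$, and is therefore closed.

{\bf End of the proof.} Step~1 is statement~1 of Theorem \ref{thm.main}, and Steps~2 to 4 give the equivalence of (a), (b), (c) and (d). Under these conditions $N$ is a factor, since its center lies in $M' \cap N$. A centralizing sequence in $N$ asymptotically commutes $*$-strongly with every element of $N$, so by (b) it is asymptotically scalar. By Connes' characterization of fullness \cite{Con74}, $N$ is full.
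\end{proof}

\section{Comments}

\begin{remark}
Lemma \ref{lem.key} does not mention $G$, and it recovers the uniform separation behind \cite[Lemma 1]{MV22}. Indeed, let $\mathcal{F} \subset \Aut M$ be any set whose image in $\Out M$ stays away from $1$. The proof of Proposition \ref{prop.peak}, carried out in $M \ot_{\max} M^{\mathrm{op}}$ instead of $A$, shows that $L^2(M)$ is not weakly contained in the direct sum of the bimodules obtained by twisting its right action by the elements of $\mathcal{F}$. So this separation property is a consequence of Theorem \ref{thm.input} and the inequality \eqref{eq.square}.
\end{remark}

\begin{remark}
Step~3 works without change for bounded nets and for any Hilbert space in place of $\ell^2(\N)$. Under condition (a), every bounded net in $M \rtimes G$ that asymptotically commutes $*$-strongly with $M$ is therefore asymptotically scalar.
\end{remark}

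\begin{remark}
Some input of the kind of Theorem \ref{thm.input} is needed even when $G$ is trivial. In that case (d) is the conclusion of Theorem \ref{thm.input}, and (b) says that the bounded central sequences of a full factor are trivial, which \cite[Corollary B]{Mar18b} derives from that theorem. Section~2 shows that no further spectral gap theorem is needed to pass from the trivial group to an arbitrary one.
\end{remark}

\end{document}
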